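\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intR}{\int_{\R^N}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\ptl}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}
\title[Nonexistence of nonlocal traveling waves]{A short proof of the
nonexistence of supersonic traveling waves for a nonlocal
Gross--Pitaevskii equation}
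\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Laire's nonexistence theorem for traveling waves of
the nonlocal Gross--Pitaevskii equation. All the integral identities needed are
read off from one formula at low frequency, with no lifting, no renormalized
momentum and no cut-off. We also show that the version of the theorem for kernels
without a speed of sound requires a nondegeneracy condition in high dimension.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
Let $N\geq2$ and $c\geq 0$, and write $x=(x_1,x_\perp)\in\R\times\R^{N-1}$. The
function $u(x,t)=v(x_1-ct,x_\perp)$ solves the nonlocal Gross--Pitaevskii equation
$i\ptl_tu=\Delta u+u(W*(1-\abs u^2))$ exactly when
\begin{equation}\label{TW}\tag{NTW$c$}
ic\ptl_1v+\Delta v+v(W*(1-\abs v^2))=0\quad\text{in }\R^N.
\end{equation}
We study distributional solutions in the energy space
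\[
\E(\R^N)=\{v\in H^1_{\rm loc}(\R^N):\ \nabla v\in L^2(\R^N),\ 1-\abs v^2\in L^2(\R^N)\},
\]
and call a solution trivial if it is a constant of modulus one.

When $W$ is the Dirac mass, Gravejat \cite{Gr} proved that all solutions are
trivial for $c>\sqrt2$, and Mari\c s \cite{Ma1} extended this to general local
nonlinearities. Nontrivial solutions exist for $0<c<\sqrt2$; see \cite{Ma2} for
$N\geq3$ and the preprint \cite{GLQW} for $N=2$. Nonexistence for nonlocal kernels
was established by de Laire \cite{dL}. The hardest step of his argument is a
Pohozaev identity, which has since been used in dimension one in \cite{dLLM}. Our
purpose is to give a simpler proof of the main result of \cite{dL}.

\subsection{Physical motivation}
Small perturbations of the state $u=1$ oscillate at the Bogoliubov frequency
$(\abs\xi^4+2\wh W(\xi)\abs\xi^2)^{1/2}$. An object moving at speed $c$ resonates
with them at the zeros of
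\[
R(\xi):=\abs\xi^4+2\wh W(\xi)\abs\xi^2-c^2\xi_1^2 .
\]
If $\wh W$ is continuous and positive at the origin, the speed of sound is
$c_s(W)=(2\wh W(0))^{1/2}$, and for $c>c_s(W)$ these zeros are asymptotic to a cone
at the origin. A wave of finite energy cannot radiate along this cone, and this
is the obstruction to its existence.

\subsection{Hypotheses on $W$}
We write $W\in\M_{p,q}$ when convolution with $W$ is bounded from $L^p(\R^N)$ to
$L^q(\R^N)$. In particular, $W\in\M_{2,2}$ means that $\wh W$ is bounded. The
hypotheses are numbered as in \cite{dL}.
\begin{enumerate}[label=(H\arabic*)]
\item The tempered distribution $W$ is real and even.
\item $W\in\M_{2,2}$ and, when $N\geq4$,
$W\in\M_{N/(N-1),\infty}\cap\M_{2N/(N-2),\infty}$.
\item $\xi_j\ptl_k\wh W\in L^\infty(\R^N)$ for $1\leq j,k\leq N$.
\item $\wh W\geq0$.
\item $\wh W$ is continuous at the origin and $\wh W(0)>0$.
\end{enumerate}
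The derivatives in (H3) are distributional derivatives on $\R^N\setminus\{0\}$,
which is how they are used in \cite[proofs of Lemma 3.2 and Proposition 5.3]{dL}.
We always take the representative of $\wh W$ that is locally Lipschitz away from
the origin. By (H1)--(H3), the vector field $M(\xi):=\xi\,\wh W(\xi)$ is odd and
has bounded derivatives on $\R^N\setminus\{0\}$. Hence
\begin{equation}\label{M}
M\text{ is odd and Lipschitz on }\R^N.
\end{equation}
When (H5) fails, it is replaced by a condition on $W$ and on the speed at hand.
\begin{enumerate}[resume*]
\item There are $\ell,\delta>0$ and, for $2\leq j\leq N$, continuous functions
$\gamma_j^\pm$ on $(0,\delta)$ such that $R(te_1+\gamma_j^\pm(t)e_j)=0$ for all
$t\in(0,\delta)$, and $\gamma_j^\pm(t)/t\to\pm\sqrt\ell$ as $t\to0^+$.
\end{enumerate}
(In \cite{dL} this condition is worded for all $c>0$, but it is verified and used
for one given $c$. For the Dirac mass it fails when $c\leq\sqrt2$.)

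We have dropped several requirements of \cite{dL}: that
$W\in\M_{2N/(N-2),2N/(N-2)}$ in (H2), continuity a.e.\ in (H3), $C^2$ regularity
in (H5), and, in (H6), that the curves be $C^1$ and that the zeros of $R$ near the
origin form a null subset of each plane $\R e_1+\R e_j$.

Finally, let $\Sigma$ be the set of points $\xi\neq0$ such that $1/R$ is square
integrable on no neighborhood of $\xi$ in $\R^N$.
\begin{enumerate}[resume*]
\item The curves of (H6) are contained in $\Sigma$.
\end{enumerate}
By Lemma~\ref{zeros}, (H7) is automatic for $N=2,3$. It holds in any dimension if
$R$ takes both signs in every neighborhood of each point of the curves.

\subsection{Statement of the results}
Given $\ell>0$, we say that $W$ satisfies $(\mathrm S_\ell)$ if there are real
numbers $\sigma_1,\dots,\sigma_N$ such that
\begin{gather}
\wh W+\ell\sum_{k=2}^N\sigma_k\xi_k\ptl_k\wh W-\sigma_1\xi_1\ptl_1\wh W\geq0
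\quad\text{a.e.},\label{s1}\\
\sum_{k=2}^N\sigma_k+\min\Big\{-\sigma_1-1,\ \frac{\sigma_1-1}{\ell+2},\
2\ell\sigma_j+\sigma_1-1\Big\}\geq0,\quad 2\leq j\leq N.\label{s2}
\end{gather}

\begin{teo}\label{teo1}
Let $N\geq2$, assume \textup{(H1)--(H5)} and let $c>c_s(W)$. If $(\mathrm S_\ell)$
holds with $\ell=c^2/c_s(W)^2-1$, then every solution of \eqref{TW} in $\E(\R^N)$
is trivial.
\end{teo}

\begin{teo}\label{teo2}
Let $c>0$. Assume \textup{(H1)--(H4)}, \textup{(H6)} and $(\mathrm S_\ell)$, with
the same $\ell$. If $N\geq4$, assume also \textup{(H7)}. Then every solution of
\eqref{TW} in $\E(\R^N)$ is trivial.
\end{teo}

Theorem~\ref{teo1} contains \cite[Theorem 1.3]{dL} in every dimension.
Theorem~\ref{teo2} contains the general form \cite[Theorem 1.8]{dL} for $N=2,3$.
For $N\geq4$ it has the assumption (H7), which is absent from \cite{dL}. The proof
of \cite[Lemma 3.2]{dL} contradicts the square integrability of a function on
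$\R^N$ by integrating over a two-dimensional disc, and this is conclusive only for
$N=2$. In general the gap cannot be filled.

\begin{prop}\label{counter}
Let $N\geq8$ and $c=1$. There are $\ell>0$ and a kernel $W$, with
$\wh W\in C^2(\R^N\setminus\{0\})$, satisfying \textup{(H1)--(H4)}, \textup{(H6)},
$(\mathrm S_\ell)$ and the requirements dropped above from \textup{(H2)},
\textup{(H3)} and \textup{(H6)}, such that \eqref{TW} has a nontrivial solution in
$\E(\R^N)$.
\end{prop}

We do not know whether (H7) can be removed from Theorem~\ref{teo2} when
$4\leq N\leq7$.

\subsection{Examples}
Each kernel treated in \cite[Subsection 1.5]{dL} either satisfies (H5) or, like
the dipolar kernel, is considered in dimension three. None of them needs (H7). The
proof also gives a little more. For $N=2,3$ and
$\wh W(\xi)=(1+a\abs\xi^2)^{-b/2}$ with $a,b>0$, Remark~\ref{extra} excludes every
speed $c>\sqrt2$ as soon as $b\leq N-1$. The corresponding range in \cite{dL} is
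$b\leq(N-1)/2$.

\subsection{Outline of the proofs and organization of the paper}
The general strategy is due to Gravejat \cite{Gr}, and is also that of
\cite{Ma1,dL}. One writes $R\,\F(1-\abs v^2)=H$ with $H$ continuous, notes that $H$
must vanish at the resonant frequencies, and lets these tend to zero. In those
papers $H$ is expressed through a lifting of $v$ near infinity. The resulting
identity contains the renormalized momentum, which is then eliminated with
Pohozaev identities proved separately.

Here $H$ is computed from the local conservation laws of mass and momentum, as in
Lighthill's acoustic analogy \cite{Li}. No phase appears, and the modest
regularity of Section~\ref{sec:reg} suffices. In Section~\ref{sec:id} we show that
$H$ is asymptotic at the origin to an explicit quadratic form $Q$. As in
\cite{dL}, the evenness of $W$ is the key to the nonlocal term. At a fixed
frequency it turns this term into a difference quotient of $M$, so that dominated
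convergence applies. The value of $Q(e_1)$ is the only Pohozaev identity we need.
Section~\ref{sec:zeros} locates the zeros of $Q$ by the intermediate value
theorem, instead of the Morse lemma. In Section~\ref{sec:main} we conclude with
the linear combination used in \cite{dL}. Section~\ref{sec:counter} proves
Proposition~\ref{counter} and plays no part in the proofs of the theorems.

\medskip\noindent{\bf Notations.}
We set $\langle z,w\rangle=\operatorname{Re}(z\overline w)$ and
$\wh f(\xi)=\F f(\xi)=\intR f(x)e^{-ix\cdot\xi}dx$, and $(e_k)$ is the canonical
basis. In Sections~\ref{sec:reg}--\ref{sec:main} we assume (H1)--(H3), we fix a
solution $v\in\E(\R^N)$ of \eqref{TW}, and we put
\[
\eta:=1-\abs v^2,\qquad V:=W*\eta,\qquad d\mu:=(2\pi)^{-N}\abs{\wh\eta(\xi)}^2d\xi .
\]

\section{Regularity of solutions}\label{sec:reg}
We use the textbook local bound \cite[Theorem 4.1]{HL}: if $B$ is a ball of radius
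one, $a\in L^q(B)$ with $q>N/2$, and $u\in H^1(B)$ solves $-\Delta u=au$, with $a$
and $u$ real, then $\abs u\leq C(N,q,\norm a_{L^q(B)})\norm u_{L^2(B)}$ on the
concentric ball of radius $1/2$.

\begin{lema}\label{reg}
The function $v$ is bounded, and $\nabla v$, $\eta$, $V$ belong to $H^1(\R^N)$.
\end{lema}
\begin{proof}
We have $V\in L^2$. If $N\geq4$, splitting $\eta$ according to whether
$\abs\eta>1$ or not gives $\eta\in L^{N/(N-1)}+L^{2N/(N-2)}$, so $V\in L^\infty$ by
(H2). In every dimension, $V$ is thus uniformly bounded in $L^q$ on unit balls, for
some $q>N/2$. As in \cite{Fa,Ma1}, set $w=e^{icx_1/2}v$, so that
$-\Delta w=(V+c^2/4)w$. Since $\abs w^2=1-\eta$, the function $w$ is uniformly
bounded in $L^2$ on unit balls. The local bound, applied to its real and imaginary
parts, gives $v\in L^\infty$. Then $\nabla\eta=-2\langle v,\nabla v\rangle\in L^2$,
so $\eta,V\in H^1$. Finally $\Delta v\in L^2$ by \eqref{TW}, so $\nabla v\in H^1$.
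\end{proof}

\section{An integral identity}\label{sec:id}
Consider the quadratic form in $\omega\in\R^N$
\[
Q(\omega):=4\intR\abs{\omega\cdot\nabla v}^2
+\intR\big(\abs\omega^2\wh W(\xi)+(\omega\cdot\xi)(\omega\cdot\nabla\wh W(\xi))\big)\,d\mu .
\]

\begin{prop}\label{key}
There is a continuous function $H$ on $\R^N$ such that $R\wh\eta=H$ a.e.\ and
\begin{equation}\label{limit}
t_n^{-2}H(t_n\omega_n)\to Q(\omega)\quad\text{whenever }t_n\to0^+\text{ and }\omega_n\to\omega.
\end{equation}
Moreover,
\begin{equation}\label{poh}
Q(e_1)=2\intR(\abs{\nabla v}^2+\eta V).
\end{equation}
\end{prop}
\begin{proof}
Set
\[
J_k:=\langle iv,\ptl_kv\rangle,\qquad F:=\abs{\nabla v}^2+\eta V,\qquad
G_k:=2\sum_{l=1}^N\ptl_l\langle\ptl_lv,\ptl_kv\rangle+\eta\,\ptl_kV.
\]
By Lemma~\ref{reg}, $F$ and $G$ are integrable and the product rule applies below.
We take the scalar product of \eqref{TW} with $iv$, $v$ and $\ptl_kv$ in turn.
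Since $\ptl_1J_k-\ptl_kJ_1=2\langle i\ptl_1v,\ptl_kv\rangle$, we get
\begin{align}
2\div J&=c\,\ptl_1\eta,\label{a}\\
cJ_1&=V-\tfrac12\Delta\eta-F,\label{b}\\
c(\ptl_1J_k-\ptl_kJ_1)&=\ptl_kF-G_k.\label{c}
\end{align}
By \eqref{b} and \eqref{c}, $c\,\ptl_1J=\nabla(V-\frac12\Delta\eta)-G$. Taking the
divergence and using \eqref{a},
\[
\Delta^2\eta-2\Delta V+c^2\ptl_1^2\eta=-2\div G .
\]
Hence $R\wh\eta=H$ a.e., where $H(\xi):=-2i\xi\cdot\wh G(\xi)$ is continuous.

Since $\wh{\nabla V}=iM\wh\eta$, the definition of $G$ gives, for every $\xi$,
\[
H(\xi)=4\F(\abs{\xi\cdot\nabla v}^2)(\xi)
+\frac1{(2\pi)^N}\intR2\,\xi\cdot M(p)\,\wh\eta(p)\,\wh\eta(\xi-p)\,dp .
\]
As $M$ is odd, the substitution $p\mapsto\xi-p$ allows us to replace $2M(p)$ by
$M(p)-M(p-\xi)$. Therefore
\begin{equation}\label{formula}
\frac{H(t\omega)}{t^2}=4\F(\abs{\omega\cdot\nabla v}^2)(t\omega)
+\frac1{(2\pi)^N}\intR\omega\cdot\frac{M(p)-M(p-t\omega)}t\,
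\wh\eta(p)\,\wh\eta(t\omega-p)\,dp .
\end{equation}
Take $(t,\omega)=(t_n,\omega_n)$ and let $n\to\infty$. The first term tends to
$4\intR\abs{\omega\cdot\nabla v}^2$. By \eqref{M} and Rademacher's theorem, the
difference quotients are uniformly bounded and converge a.e.\ to
$\omega\,\wh W(p)+p\,(\omega\cdot\nabla\wh W(p))$. Also, $\eta$ being real,
$\wh\eta(t_n\omega_n-\cdot)\to\overline{\wh\eta}$ in $L^2$. Dominated convergence
gives \eqref{limit}.

Finally, \eqref{c} with $k=1$ reads $G_1=\ptl_1F$. Thus
$H(te_1)=2t^2\wh F(te_1)$, and \eqref{poh} follows from \eqref{limit}.
\end{proof}

\section{The set $\Sigma$}\label{sec:zeros}
We call $\omega\in\R^N$ a \emph{resonant direction} if there are $t_n\to0^+$ and
$\omega_n\to\omega$ with $t_n\omega_n\in\Sigma$.

\begin{lema}\label{Qzero}
If $\omega$ is a resonant direction, then $Q(\omega)=0$.
\end{lema}
\begin{proof}
If $H(\xi)\neq0$, then $\abs{1/R}\leq C\abs{\wh\eta}$ a.e.\ near $\xi$, so
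$\xi\notin\Sigma$. Thus $H$ vanishes on $\Sigma$, and we apply \eqref{limit}.
\end{proof}

\begin{lema}\label{zeros}
\textup{(i)} If $R$ has opposite signs at the endpoints of a closed segment
$I\subset\R^N\setminus\{0\}$, then $I$ meets $\Sigma$. In particular, $\Sigma$
contains each $\xi\neq0$ such that $R$ takes both signs in every neighborhood of
$\xi$.

\textup{(ii)} If $N\leq3$, then \textup{(H6)} implies \textup{(H7)}.
\end{lema}
\begin{proof}
Recall that $R$ is locally Lipschitz away from the origin.

(i) If $I\cap\Sigma=\emptyset$, then by compactness $R^{-2}$ is integrable on a
neighborhood of $I$. But every small translate of $I$ contains a zero of $R$, so
the integral of $R^{-2}$ along it diverges. This contradicts Fubini's theorem. The
second assertion follows because $\Sigma$ is closed in $\R^N\setminus\{0\}$.

(ii) Near a point of the curve, $\abs{R(\xi)}\leq
C\abs{\xi-\xi_1e_1-\gamma_j^\pm(\xi_1)e_j}$. We integrate first in $\xi_\perp$ and
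use that $\abs y^{-2}$ is not integrable near the origin of $\R$ or $\R^2$.
\end{proof}

\section{Proof of the main results}\label{sec:main}
\begin{proof}[Proof of Theorems \ref{teo1} and \ref{teo2}]
We first check that $e_1\pm\sqrt\ell\,e_j$ are resonant directions for
$2\leq j\leq N$. In Theorem~\ref{teo2} this follows from (H6) and (H7), the latter
being given by Lemma~\ref{zeros}(ii) if $N\leq3$. In Theorem~\ref{teo1}, we have
for every $s\in\R$
\[
t^{-2}R(te_1+tse_j)\to2\wh W(0)(1+s^2)-c^2=2\wh W(0)(s^2-\ell)\quad\text{as }t\to0^+.
\]
The limit changes sign at $s=\pm\sqrt\ell$. By Lemma~\ref{zeros}(i), for each
small $\ve>0$ and all sufficiently small $t>0$, the set $\Sigma$ contains a point
$t(e_1+se_j)$ with $\abs{s\mp\sqrt\ell}\leq\ve$. This proves the claim.

By Lemma~\ref{Qzero}, $Q(e_1\pm\sqrt\ell\,e_j)=0$. Adding these two equalities,
\begin{equation}\label{cone}
Q(e_1)+\ell\,Q(e_j)=0,\quad2\leq j\leq N.
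\end{equation}
Set
\[
\K_k:=\intR\abs{\ptl_kv}^2,\quad\K:=\sum_{k=1}^N\K_k,\quad
\U:=\intR\wh W\,d\mu,\quad\RR_k:=\intR\xi_k\ptl_k\wh W\,d\mu .
\]
Then $Q(e_k)=4\K_k+\U+\RR_k$, and \eqref{poh} says that $Q(e_1)=2\K+2\U$. Thus
\eqref{poh} and \eqref{cone} become
\begin{align}
2\K+\U-4\K_1-\RR_1&=0,\label{id1}\\
2\K+(\ell+2)\U+4\ell\K_j+\ell\RR_j&=0,\quad2\leq j\leq N.\label{idj}
\end{align}
We multiply \eqref{id1} by $\sigma_1$ and \eqref{idj} by $\sigma_j$, and add. With
$S=\sigma_2+\dots+\sigma_N$,
\begin{multline*}
2(S-\sigma_1)\K_1+2\sum_{j=2}^N(S+\sigma_1+2\ell\sigma_j)\K_j\\
+(\sigma_1+(\ell+2)S)\,\U+\ell\sum_{j=2}^N\sigma_j\RR_j-\sigma_1\RR_1=0 .
\end{multline*}
Condition \eqref{s2} states that the coefficients in parentheses are at least $1$.
Since $\U\geq0$ by (H4), the second line is nonnegative by \eqref{s1}. The first
line is at least $2\K$. Hence $\K=0$ and $v$ is constant, of modulus one because
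$\eta\in L^2$.
\end{proof}

\begin{rem}\label{extra}
Summing \eqref{idj} over $j$ shows that $(\mathrm S_\ell)$ may be replaced, in both
theorems, by $(N-1)(\ell+2)\wh W+\ell\,\xi_\perp\cdot\nabla_\perp\wh W\geq0$ a.e.
For $\wh W=(1+a\abs\xi^2)^{-b/2}$ we have
$\xi_\perp\cdot\nabla_\perp\wh W\geq-b\wh W$, so this holds for every $\ell>0$ if
$b\leq N-1$.
\end{rem}

\section{A counterexample in high dimension}\label{sec:counter}
To prove Proposition~\ref{counter}, we solve the equation for a subsonic kernel
$W_0$ with a small source term, and then absorb the source into the kernel. Let
$N\geq8$, $c=1$ and
\[
\wh W_0(\xi):=\Big(1+\frac{\abs\xi^2}{2N}\Big)^{-N},\qquad
D_0(\xi):=\abs\xi^2+2\wh W_0(\xi)-\frac{\xi_1^2}{\abs\xi^2}.
\]
The Bessel kernel $W_0$ belongs to $L^1\cap L^\infty$, and
$\abs\xi\abs{\nabla\wh W_0}\leq2N\wh W_0$. Since
$\wh W_0\geq\max\{0,1-\abs\xi^2/2\}$, we have $D_0\geq\max\{1,\abs\xi^2-1\}$. We
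shall fix three small parameters $r$, $\ve$, $\ell$, in this order.

\medskip\noindent\emph{Step 1. Reduction to a scalar equation.}
For $k\geq N$, let $X^k$ be the Banach algebra of real functions $f$ such that $f$
and $xf$ belong to $H^k$. By Hardy's inequality in the variable $\xi$, any real
even symbol $m$ with $\abs m+\abs\xi\abs{\nabla m}\leq C$ acts boundedly on $X^k$.
This applies to the projection $\Pi=\nabla\Delta^{-1}\div$, and it shows that the
multiplier $D_0^{-1}$ maps $X^N$ to $X^{N+2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{prod}
\norm{\wh{f_1f_2}}_{C^2_b(\R^N)}\leq C\norm{f_1}_{X^N}\norm{f_2}_{X^N}.
\end{equation}

For $\eta$ small in $X^{N+2}$, a Neumann series gives a solution
$u\in(X^{N+2})^N$ of $u=\Pi(\frac12\eta e_1+\eta u)$. Then $u=\nabla\theta$ for
some real $\theta$, and $\div((1-\eta)\nabla\theta)=\frac12\ptl_1\eta$. Put
$\rho=\sqrt{1-\eta}$ and $v=\rho e^{i\theta}\in\E(\R^N)$. The last identity is the
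imaginary part of \eqref{TW} multiplied by $\overline v$. The real part is
equivalent to $W*\eta=u_1+\abs u^2-\Delta\rho/\rho$, that is, to
\begin{equation}\label{scalar}
\abs\xi^{-2}R\,\wh\eta=\wh{\NN(\eta)},\quad
\NN(\eta):=2e_1\cdot\Pi(\eta u)+2\abs u^2+\frac{\eta\Delta\eta}{1-\eta}
+\frac{\abs{\nabla\eta}^2}{2(1-\eta)^2}.
\end{equation}
The map $\NN$ is analytic from a neighborhood of $0$ in $X^{N+2}$ to $X^N$,
vanishes to second order at $0$ and preserves evenness. Its quadratic part has
Fourier transform $(2\pi)^{-N}\int B(p,\xi-p)\wh\eta(p)\wh\eta(\xi-p)\,dp$, where
\[
B(p,q)=A(p+q,q)+\tfrac12A(p,q)-\abs q^2-\tfrac12p\cdot q,\qquad
A(p,q)=\frac{p_1q_1\,p\cdot q}{\abs p^2\abs q^2}.
\]

\medskip\noindent\emph{Step 2. The source.}
Write $y=\xi_\perp/\xi_1$ and
$\Omega=\{\xi:\xi_1\neq0,\ \xi_1^2+\abs y^2\leq r^2\}$. As $r\to0$, $A\to1$
uniformly on $\Omega\times\Omega$. We fix $r\in(0,1)$ so small that $B(p,q)\geq1$
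whenever $p,q,p+q\in\Omega$, and that $2\wh W_0$ and
$\xi_1^2/\abs\xi^2-\abs\xi^2$ are at least $1/2$ on $\Omega$.

Choose smooth functions $\chi$, $\kappa$, $h$ with values in $[0,1]$ as follows.
\begin{itemize}
\item On $[0,\infty)$, $\chi$ is positive exactly on $[0,r^2)$, and $\chi=1$ on
$[0,r^2/2]$.
\item On $\R$, $\kappa$ is even, $\kappa(t)=1$ for $\abs t\leq r/4$ and
$\kappa(t)=0$ for $\abs t\geq r/2$.
\item On $\R^{N-1}$, $h$ vanishes exactly on $Y=\{\pm e_2,\dots,\pm e_N\}$, equals
$\operatorname{dist}(\cdot,Y)^2$ near $Y$, and equals $1$ outside $B(0,2)$.
\end{itemize}
Let $\beta(t,z)=1-\kappa(t)(1-h(z))\geq h(z)$. For $0<\ell\leq r^2/16$, define
\[
a(\xi)=\chi(\xi_1^2+\abs y^2),\qquad b(\xi)=\beta(\xi_1,y/\sqrt\ell),\qquad
\wh g=a/b,
\]
with $a=0$ and $b=1$ when $\xi_1=0$. The functions $a$ and $b$ are even and smooth
away from the origin, and $a=1$ wherever $b\neq1$. Thus $a+b\geq1$ and
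$\wh g=a+(1/b-1)\geq a$, and $\wh g$ vanishes outside $\Omega$.

We claim that $g$ is bounded in $X^{N+2}$ uniformly in $\ell$. It suffices to bound
$\wh g$ in $H^1$. First, $a\in H^1$ because $\abs{\nabla a}\leq C/\abs\xi$. Next,
$1/b-1=s(\xi_1,\xi_\perp/\sqrt\ell)$, where $s(\xi)=1/\beta(\xi_1,y)-1$ is supported
in $\{\abs{\xi_1}\leq r/2,\ \abs y\leq2\}$. Since $\beta\geq0$ has bounded second
derivatives, $\abs{\nabla\beta}\leq C\sqrt\beta$, so
$\abs s+\abs{\nabla s}\leq C\abs{\xi_1}^{-1}h(y)^{-3/2}$. Now
$d\xi=\abs{\xi_1}^{N-1}d\xi_1dy$, and $h^{-3}$ is locally integrable because
$N-1>6$. As $s$ is smooth outside finitely many lines, $s\in H^1$. By scaling,
$\norm{1/b-1}_{H^1}^2\leq\ell^{(N-3)/2}\norm s_{H^1}^2$, which proves the claim.

\medskip\noindent\emph{Step 3. The solution.}
For $\ve$ small, independently of $\ell$, the contraction principle gives an even
solution $\eta=\ve g+O(\ve^2)$ in $X^{N+2}$ of
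\[
\eta=\ve g+D_0^{-1}\NN(\eta).
\]
Each term of $\NN(\eta)$ is a product of two elements of $X^N$, possibly followed
by $\Pi$. By \eqref{prod} and the choice of $r$, uniformly in $\ell$,
\[
\wh{\NN(\eta)}\geq(2\pi)^{-N}\ve^2\,a*a-C\ve^3\quad\text{on }\Omega .
\]
The function $a*a$ is continuous. It is positive at $0$, and also at each
$\xi\in\Omega$ because $a(\xi/2)>0$. So it has a positive minimum on the compact
set $\Omega\cup\{0\}$. We can therefore fix $\ve$ so that the real even function
$n:=\wh{\NN(\eta)}/(\ve D_0)\in C^2(\R^N\setminus\{0\})$ satisfies
\begin{equation}\label{n}
n\geq n_0>0,\qquad\abs{\ptl^\alpha n}\leq C\abs\xi^{-\abs\alpha}\quad
(\abs\alpha\leq2)\qquad\text{on }\Omega,
\end{equation}
with $n_0$ and $C$ independent of $\ell$. Note that $\wh\eta=\ve(a/b+n)$, so
$\eta\neq0$.

\medskip\noindent\emph{Step 4. The kernel.}
On $\Omega$ we have $a+bn\geq\min\{1,n_0\}$. Set $\lambda=a/(a+bn)$ on $\Omega$ and
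$\lambda=0$ elsewhere. Then $\lambda\in C^2(\R^N\setminus\{0\})$,
$0\leq\lambda\leq1$ and $\lambda\wh\eta=\ve\wh g$ a.e. Define
\[
\wh W:=\wh W_0-m,\qquad m:=\tfrac12\lambda D_0 .
\]
This function is real and even, and $R=\abs\xi^2(1-\lambda)D_0$. Hence
$\abs\xi^{-2}R\wh\eta=D_0(\wh\eta-\ve\wh g)=\wh{\NN(\eta)}$, which is
\eqref{scalar}. So $v$ is a nontrivial solution of \eqref{TW}, and it remains to
check the hypotheses.

Away from the origin, $R$ vanishes exactly where $b$ does. This set lies in the
lines $\R(e_1\pm\sqrt\ell\,e_j)$ and contains their points with
$0<\abs{\xi_1}\leq r/4$. Thus (H6) holds in its original form, with
$\gamma_j^\pm(t)=\pm\sqrt\ell\,t$.

Outside $\Omega$ we have $\wh W=\wh W_0$, while on $\Omega$
\[
2\wh W=(1-\lambda)\,2\wh W_0+\lambda\big(\xi_1^2/\abs\xi^2-\abs\xi^2\big)\geq1/2 .
\]
This gives (H4). The function $\xi_\perp\cdot\nabla_\perp b$ is bounded
independently of $\ell$. Together with \eqref{n}, this yields
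$\abs{\xi_\perp\cdot\nabla_\perp\wh W}\leq C_0\wh W$ on $\R^N\setminus\{0\}$, with
$C_0$ independent of $\ell$. We now fix $\ell\leq\min\{r^2/16,(N-1)/C_0\}$. Then
$(\mathrm S_\ell)$ holds with $\sigma_1=0$ and $\sigma_2=\dots=\sigma_N=1/(N-1)$.

Finally, $m$ has compact support and
$\abs{\ptl^\alpha m}\leq C(\ell)\abs\xi^{-\abs\alpha}$ for $\abs\alpha\leq2$. This
gives (H3), with continuity away from the origin. By the
H\"ormander--Calder\'on--Torchinsky multiplier theorem (see
\cite[Theorem 1.1]{GHHN}), a symbol with these bounds is a multiplier of
$L^p(\R^N)$ whenever $\abs{1/p-1/2}<2/N$, in particular for $p=2N/(N\pm2)$. Thus
$W\in\M_{2N/(N-2),2N/(N-2)}$. Applying $m$ to a Schwartz function whose Fourier
transform equals $1$ on $\Omega$, we also get $\F^{-1}m\in L^{2N/(N+2)}$. Since
$m\in L^1$, it follows that $W\in L^{2N/(N+2)}\cap L^\infty$, and H\"older's
inequality gives the rest of (H2). This proves Proposition~\ref{counter}.\qed

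\end{document}
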